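\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
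\newtheorem{df}[theo]{Definition}
\newenvironment{pf}{\noindent\textsl{Proof.}}{\hfill$\square$\bigskip}
\numberwithin{equation}{section}

\title{ON THE VANISHING OF IWASAWA'S $\mu$-INVARIANT FOR GLOBAL FUNCTION FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a global function field of characteristic $p$, with two distinguished places $\fp$ and $\infty$, and let $F_\infty$ be its $\fp$-cyclotomic $\Z_p^\N$-extension in the sense of Carlitz and Hayes.
We prove the analogue of Iwasawa's conjecture $\mu=0$ for $KF_\infty/K$, where $K$ is any finite separable extension of $F$ which is tamely ramified at $\infty$.
More generally, we determine all the Artin representations of $F$ whose $p$-adic $L$-function has vanishing $\mu$-invariant.
The proof combines Anderson's trace formula with a deformation argument.
\end{abstract}

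\section{Introduction.}

Fix a global function field $F$ of characteristic $p$, with field of constants $\F_q$, and two distinct places $\fp$ and $\infty$ of $F$.
Let $F_\infty$ be the compositum of the $\Z_p$-extensions of $F$ in which only $\fp$ ramifies and in which $\infty$ splits completely, and put $\Gamma:=\Gal(F_\infty/F)$.
By class field theory the inertia group of $\fp$ is open in $\Gamma$, and is isomorphic to the group of principal units at $\fp$.
Hence $\Gamma\simeq\Z_p^\N$.
When $F=\F_q(t)$ and $\infty$ is the pole of $t$, the field $F_\infty$ is the pro-$p$ part of the extension generated by the $\fp$-power torsion of the Carlitz module, and it plays the role of the cyclotomic $\Z_p$-extension of $\Q$.
For a place $v\neq\fp$ we write $\gamma_v\in\Gamma$ for its Frobenius element.
Degrees of places are taken over $\F_q$.

Let $\cO$ be the valuation ring of a finite extension of $\Q_p$, with maximal ideal $\fm$.
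We fix an algebraic closure $\Fb$ of $\F_q$ and an embedding $\cO/\fm\subset\Fb$.
Let $E/F$ be a finite Galois extension with group $G$.
For each place $v$ of $F$ we choose a place of $E$ above it, with decomposition group $D_v$, inertia group $I_v$ and Frobenius element $\sigma_v\in D_v/I_v$.
To a representation $\rho$ of $G$ on a free $\cO$-module of finite rank we attach the series
\[\Theta_\rho(u):=\prod_{v\neq\fp}\det\left(1-u^{\deg v}\gamma_v^{-1}\sigma_v^{-1}\,\middle|\,\rho^{I_v}\right)^{-1}\in\cO[[\Gamma]][[u]].\]
It converges at $u=1$ (Lemma \ref{conv}), and $\theta_\rho:=\Theta_\rho(1)\in\cO[[\Gamma]]$ is the $p$-adic $L$-function of $\rho$.
We say that $\mu(\rho)=0$ if $\theta_\rho\notin\fm\cO[[\Gamma]]$.

Let $D'$ be the subgroup of $D_\infty$ containing $I_\infty$ such that $D'/I_\infty$ is the prime-to-$p$ part of the cyclic group $D_\infty/I_\infty$.
Let $V_1,\dots,V_s$ be the composition factors of $\rho\otimes_\cO\Fb$, repeated according to their multiplicities.
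We set
\[\delta(\rho):=\sum_{i=1}^s\dim V_i^{D'}-\mathrm{rank}_\cO\,\rho^{D'}.\]
This integer is nonnegative, and it is zero when $\rho$ is tamely ramified at $\infty$ (Lemma \ref{defect}).
If $K/F$ is a finite separable extension, we write $\theta_K$ and $\delta(K)$ for $\theta_\rho$ and $\delta(\rho)$, where $E$ is a Galois closure of $K/F$ and $\rho$ is the permutation representation $\Z_p[G/\Gal(E/K)]$.
We put $K_\infty:=KF_\infty$.
Finally, $\Cl(L)$ denotes the group of divisor classes of degree zero of a global function field $L$.

Our aim is to settle the analogue for $K_\infty/K$ of Iwasawa's conjecture that $\mu=0$ in cyclotomic towers.
For number fields the conjecture is a theorem of Ferrero and Washington \cite{FW} when the field is abelian over $\Q$.
Gillard \cite{Gi} and Schneps \cite{Sc} obtained its counterpart for split primes of imaginary quadratic fields, again for abelian extensions.
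The general case is open, and so is the corresponding question for elliptic curves (see \cite{HY} for recent progress).
For function fields, the Iwasawa theory of geometric $\Z_p$-extensions was studied by Gold and Kisilevsky \cite{GK}.
Angl\`es, Bandini, Bars and Longhi \cite{ABBL} proved a main conjecture for the Carlitz tower, together with an analogue of the Ferrero--Washington theorem.
The latter concerns $F=\F_q(t)$ and powers of the Teichm\"uller character of conductor $\fp$.
Main conjectures over other base fields are due to Bandini and Coscelli \cite{BC} and to Bley and Popescu \cite{BlP}.
We know of no earlier result on the vanishing of $\mu$ in these towers for arbitrary non-abelian extensions.
In Theorems \ref{main} and \ref{class} below there is no restriction on $F$, on $p$ or on $G$.
The only obstruction comes from the split place $\infty$, as in Iwasawa's examples of non-cyclotomic $\Z_p$-extensions with $\mu>0$ (see \cite{Iw}).

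We evaluate $\theta_\rho$ at characters of $\Gamma$ with values in characteristic $p$ which depend on auxiliary variables, much as in the $L$-series of Pellarin \cite{Pe}.
Anderson's trace formula \cite{An} expresses the values as determinants of Cartier operators.
We show that a well chosen additional variable always lowers the dimension of the fixed space of such an operator.
The use of first order deformations for this purpose goes back to Green and Lazarsfeld \cite{GL}, and Cartier modules appear in the generic vanishing theorem of Hacon and Patakfalvi \cite{HP}.
The method needs infinitely many independent directions in $\Gamma$, and it gives nothing for number fields.

\begin{theo}\label{main}
We have $\mu(\rho)=0$ if and only if $\delta(\rho)=0$.
In particular $\mu(\rho)=0$ for every Artin representation $\rho$ of $F$ which is at most tamely ramified at $\infty$.
\end{theo}

\begin{theo}\label{class}
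Let $K/F$ be a finite separable extension.

$\mathrm{(i)}$ Suppose that $\delta(K)=0$, which holds if $K/F$ is at most tamely ramified at $\infty$.
Then there are a $\Z_p$-extension $K'$ of $K$ in $K_\infty$ and a constant $c$ such that
\[\dim_{\F_p}\Cl(L)/p\Cl(L)\;\leq\;c\,[L:L\cap K']\]
for every finite extension $L$ of $K$ in $K_\infty$.
Thus the $p$-rank of $\Cl(L)$ is bounded for $L\subset K'$, and it is $o([L:K])$ as $L$ increases to $K_\infty$.

$\mathrm{(ii)}$ Suppose that $\delta(K)>0$, which holds if every place of $K$ above $\infty$ is wildly ramified over $F$.
Then every $\Z_p$-extension of $K$ in $K_\infty$ has positive $\mu$-invariant.
\end{theo}

When $K/F$ is Galois, case (i) therefore occurs exactly when $\infty$ is at most tamely ramified.

\section{$p$-adic $L$-functions.}

\begin{lm}\label{conv}
The coefficients of $\Theta_\rho(u)$ tend to $0$ in $\cO[[\Gamma]]$.
If $\psi$ is a character of finite order of $\Gamma$, then $\psi(\theta_\rho)$ is the value at $s=0$ of the Artin $L$-function of the dual of $\rho\otimes\psi$, with the Euler factor at $\fp$ removed.
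\end{lm}

\begin{pf}
The series $\psi(\Theta_\rho(u))$ is this $L$-function, written in the variable $u=q^{-s}$.
By Weil's theorem, the $L$-function of an irreducible Artin representation is a polynomial in $u$, unless the representation is a character of a constant field extension.
In that case it has the denominator $(1-\zeta u)(1-q\zeta u)$ for some root of unity $\zeta$, and removing the factor at $\fp$ multiplies it by $1-(\zeta u)^{\deg\fp}$.
So $\psi(\Theta_\rho(u))$ is a polynomial divided by factors $1-q\zeta u$.
Its coefficients tend to $0$ $p$-adically, and their sum is the value of this rational function at $u=1$.
This proves the lemma, because for every finite quotient $H$ of $\Gamma$ the topology of $\cO[H]$ is induced by the characters of $H$.
\end{pf}

For $v\neq\fp$ we define two polynomials in $\Fb[T]$,
\[P_v(T):=\det\left(1-T\sigma_v^{-1}\,\middle|\,\rho^{I_v}\right)\bmod\fm,\qquad Q_v(T):=\prod_{i=1}^s\det\left(1-T\sigma_v^{-1}\,\middle|\,V_i^{I_v}\right).\]

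\begin{lm}\label{defect}
The quotient $R_v:=Q_v/P_v$ is a polynomial with constant term $1$, and $R_v=1$ if $\rho$ is at most tamely ramified at $v$.
The order of $R_\infty$ at $T=1$ is $\delta(\rho)$.
\end{lm}

\begin{pf}
The submodule $\rho^{I_v}$ is saturated in $\rho$, so $\rho^{I_v}\otimes\Fb$ embeds in $(\rho\otimes\Fb)^{I_v}$.
The latter has a filtration whose graded pieces embed in the $V_i^{I_v}$.
Hence $P_v$ divides $Q_v$.
All these embeddings are bijective if $I_v$ acts through a group of order prime to $p$.
Finally, an eigenvalue of $\sigma_\infty$ is equal to $1$ in $\Fb$ exactly when the prime-to-$p$ part of $\sigma_\infty$ acts trivially on its generalized eigenspace.
So the orders of $P_\infty$ and $Q_\infty$ at $T=1$ are the rank of $\rho^{D'}$ and $\sum_i\dim V_i^{D'}$.
\end{pf}

\begin{lm}\label{wild}
If every place of $K$ above $\infty$ is wildly ramified over $F$, then $\delta(K)>0$.
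\end{lm}

\begin{pf}
Put $X:=G/\Gal(E/K)$, and let $J$ be the kernel of the augmentation $\Fb[X]\to\Fb$.
The sizes of the orbits of $I_\infty$ on $X$ are the ramification indices above $\infty$.
So $p$ divides the size of every orbit of $D'$, and $J^{D'}=\Fb[X]^{D'}$.
The dimension of this space is the number of orbits, which is also the rank of $\Z_p[X]^{D'}$.
The composition factors of $J$ contribute at least this number to $\sum_i\dim V_i^{D'}$, and $\Fb[X]/J$ contributes $1$.
\end{pf}

\section{Characters of $\Gamma$ in characteristic $p$.}

Let $B$ be the ring of elements of $F$ having no pole outside $\fp$, and let $\fa$ be the maximal ideal of $B$ corresponding to $\infty$.
We write $\F_v$ for the residue field at $v$.

\begin{df}
An auxiliary function is a polynomial
\[h=1+b_1y_1+\dots+b_ry_r\in B[y_1,\dots,y_r],\]
where $r\geq0$ and $b_1,\dots,b_r\in\fa$.
An extension of $h$ is an auxiliary function obtained by appending further terms, in new variables.
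For $v\neq\fp$ we let $h_v$ be the norm, from $\F_v[y_1,\dots,y_r]$ to $\F_q[y_1,\dots,y_r]$, of the reduction of $h$ at $v$.
\end{df}

We always have $h_\infty=1$.
If the $b_i$ generate the ideal $\fa$, then $h_v$ is not constant for $v\neq\infty$.

\begin{lm}\label{char}
For every auxiliary function $h$, there is a continuous homomorphism $\chi_h:\Gamma\to\F_q[[y_1,\dots,y_r]]^\times$ such that $\chi_h(\gamma_v^{-1})=h_v$ for all $v\neq\fp$.
\end{lm}

\begin{pf}
Let $\fn$ be the maximal ideal of $\F_q[[y_1,\dots,y_r]]$.
For $j\geq1$ let $U_j$ be the connected commutative algebraic group over $\F_q$ whose group of points in an $\F_q$-algebra $A$ is $1+A\otimes\fn/\fn^j$.
The Lang isogeny $x\mapsto\mathrm{Fr}(x)/x$ of $U_j$ is an \'etale covering with group $U_j(\F_q)$.
Pulling it back by $h\in U_j(B)$, we obtain a homomorphism from the fundamental group of $\Spec B$ to $U_j(\F_q)$.
If $x$ is a geometric point of the fibre above $v$, then $\mathrm{Fr}(x)=h(v)x$, and so $\mathrm{Fr}^{\deg v}(x)=h_vx$.
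Thus the Frobenius element of $v$ is sent to $h_v$.

These homomorphisms are compatible as $j$ varies.
Their limit takes values in the torsion-free abelian pro-$p$ group $1+\fn$, and it is trivial on the decomposition group of $\infty$ since $h_\infty=1$.
It therefore factors through $\Gamma$, and we let $\chi_h$ be its inverse.
\end{pf}

We also write $\chi_h$ for the induced continuous ring homomorphism from $\cO[[\Gamma]]$ to $\Fb[[y_1,\dots,y_r]]$.

\begin{lm}\label{faithful}
An element $x$ of $\cO[[\Gamma]]$ lies in $\fm\cO[[\Gamma]]$ if and only if $\chi_h(x)=0$ for every auxiliary function $h$.
\end{lm}

\begin{pf}
The condition is clearly necessary.
For the converse, let $\psi:\Gamma\to\F_p$ be a continuous homomorphism.
By Artin--Schreier theory there is $a\in B$ such that $\psi(\gamma_v)=\Tr_{\F_v/\F_p}(a(v))$ for all $v\neq\fp$.
As $\gamma_\infty=1$, we may subtract from $a$ an element $f^p-f$ with $f\in B$, and assume that $a\in\fa$.
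Then $b:=a+a^p+\dots+a^{q/p}$ lies in $\fa$, and $\psi(\gamma_v)=\Tr_{\F_v/\F_q}(b(v))$.

Now identify $\Gamma$ with $\Z_p^\N$, and the reduction of $\cO[[\Gamma]]$ modulo $\fm$ with $\varprojlim_r(\cO/\fm)[[T_1,\dots,T_r]]$, where $1+T_i$ is the $i$-th basis element of $\Gamma$.
Suppose that the reduction of $x$ is not zero.
Let $x_m$ be its nonzero homogeneous part of least degree, and choose $r$ such that $x_m(T_1,\dots,T_r,0,0,\dots)\neq0$.
For $i\leq r$ let $b_i\in\fa$ correspond as above to minus the $i$-th coordinate of $\Gamma$ modulo $p$, and put $h:=1+\sum b_iy_i$.
We have
\[h_v\equiv1+\sum_{i=1}^r\Tr_{\F_v/\F_q}(b_i(v))\,y_i\pmod{\fn^2}.\]
Since the $\gamma_v$ are dense in $\Gamma$, it follows that modulo $\fn^2$ we have $\chi_h(T_i)\equiv y_i$ for $i\leq r$, and $\chi_h(T_i)\equiv0$ for $i>r$.
So the part of degree $m$ of $\chi_h(x)$ is $x_m(y_1,\dots,y_r,0,\dots)$, which is not zero.
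\end{pf}

\section{The trace formula.}

Let $k$ be a field containing $\Fb$.
We set $B_k:=B\otimes_{\F_q}k$, which is a Dedekind domain, and $\Omega_k:=\Omega^1_{B/\F_q}\otimes_{\F_q}k$.
Let $\varphi$ be the endomorphism $b\otimes\lambda\mapsto b^q\otimes\lambda$ of $B_k$.
We use the same letter for the corresponding $k$-endomorphism of $\Spec B_k$, and likewise for any curve defined over $\F_q$.
Let $\cC:\Omega_k\to\Omega_k$ be the $k$-linear extension of the $[\F_q:\F_p]$-th power of the Cartier operator.
It satisfies $\cC(\varphi(f)\eta)=f\,\cC(\eta)$, and this rule extends it to rational differentials.

Suppose for a moment that $k$ is algebraically closed.
Given a closed point $x$ of $\Spec B_k$, choose $z\in B$ such that $dz$ does not vanish at $x$.
Then $\pi:=z-z(x)$ and $\pi':=z-z(x)^q$ are uniformizers at $x$ and at $\varphi(x)$.
We have $\varphi(\pi')=\pi^q$, and
\[\cC\Big(\sum_na_n\pi^n\,d\pi\Big)=\sum_na_{qn+q-1}\,\pi'^{\,n}\,d\pi'.\]
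Two consequences will be used, for a rational differential $\eta$:
\begin{gather}
\Res_{\varphi(x)}\cC(\eta)=\Res_x\eta,\label{res}\\
\text{if $\cC(J\eta)=0$ for a nonzero ideal $J$ of $B_k$, then $\eta=0$.}\label{nondeg}
\end{gather}

We quote Anderson's trace formula \cite{An}, in the version with an arbitrary field of coefficients given in \cite[Chapter 8]{BP}.

\begin{theo}\label{trace}
Let $\cE$ be a finitely generated projective $B_k$-module, with a $\varphi$-semilinear endomorphism $\tau$.
Define a $k$-linear operator $\kappa$ on $\cM:=\Hom_{B_k}(\cE,\Omega_k)$ by $\kappa(\omega):=\cC\circ\omega\circ\tau$.
There is a finite-dimensional $\kappa$-stable subspace $W$ of $\cM$ such that $\kappa$ is locally nilpotent on $\cM/W$, and
\[\prod_{v\neq\fp}\det\nolimits_k\left(1-u\tau\,\middle|\,\cE/v\cE\right)^{-1}=\det\nolimits_k\left(1-u\kappa\,\middle|\,W\right).\]
\end{theo}

We denote the right-hand side by $\det(1-u\kappa)$.
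Since $1-\kappa$ is bijective on $\cM/W$, its kernel and its cokernel on $\cM$ have the same finite dimension.
This dimension is zero exactly when $\det(1-\kappa)\neq0$.

Let $V$ be an irreducible representation of $G$ over $\Fb$, and let $B'$ be the integral closure of $B$ in $E$.
From now on we take
\[\cE_k:=\left(V\otimes_{\Fb}B'_k\right)^G,\qquad\tau:=1\otimes\varphi,\qquad\cM_k:=\Hom_{B_k}(\cE_k,\Omega_k),\]
where $B'_k:=B'\otimes_{\F_q}k$.
The $B_k$-module $\cE_k$ is finitely generated and torsion-free, hence projective.
The formation of $\cE_k$, $\cM_k$ and $\kappa$ commutes with extensions of $k$.
For $f\in B_k$, the operator on $\cM_k$ attached to $f\tau$ is
\[\kappa_f:\omega\longmapsto\kappa(f\omega).\]

\begin{pr}\label{euler}
Let $h$ be an auxiliary function, and let $k=\Fb(y_1,\dots,y_r)$.
Then
\[\prod_{v\neq\fp}\det\left(1-h_vu^{\deg v}\sigma_v^{-1}\,\middle|\,V^{I_v}\right)^{-1}=\det(1-u\kappa_h).\]
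\end{pr}

\begin{pf}
We compute the local factors in Theorem \ref{trace}.
Let $w$ be the chosen place of $E$ above $v$, with completed local ring $O_w$, maximal ideal $\fm_w$ and residue field $\F_w$.
Let $\pi_v$ be a uniformizer at $v$.
Then $\cE_{\Fb}/v\cE_{\Fb}$ is the quotient of $(V\otimes_{\F_q}O_w)^{D_v}$ by $(V\otimes_{\F_q}\pi_vO_w)^{D_v}$.
The decomposition $O_w=\F_w\oplus\fm_w$ is stable under $D_v$.
So $\cE_{\Fb}/v\cE_{\Fb}$ maps onto
\[M:=\left(V^{I_v}\otimes_{\F_q}\F_w\right)^{D_v/I_v},\]
and the kernel is the image of $(V\otimes_{\F_q}\fm_w)^{D_v}$.
On this kernel $\tau$ is nilpotent, and so is $h\tau$ after extension of scalars to $k$.

Put $d:=\deg v$.
The ring $\F_v\otimes_{\F_q}k$ is a product of $d$ copies of $k$, and $h\tau$ permutes cyclically the corresponding summands of $M\otimes_{\Fb}k$.
On this space we have $(h\tau)^d=h_v\tau^d$ and $\tau^d=1\otimes\sigma_v=\sigma_v^{-1}\otimes1$.
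By Galois descent $M\otimes_{\F_v}\F_w=V^{I_v}\otimes_{\F_q}\F_w$.
Hence on each summand $\sigma_v^{-1}\otimes1$ has the same characteristic polynomial as $\sigma_v^{-1}$ on $V^{I_v}$.
This gives
\[\det\nolimits_k\left(1-uh\tau\,\middle|\,\cE_k/v\cE_k\right)=\det\left(1-h_vu^d\sigma_v^{-1}\,\middle|\,V^{I_v}\right),\]
as required.
\end{pf}

\section{The choice of the auxiliary function.}

We keep the irreducible representation $V$.
In Lemmas \ref{simple} and \ref{poles} the field $k$ is algebraically closed.
We write $k(F)$ for the fraction field of $B_k$, and we set $k(E):=E\otimes_Fk(F)$.
This is the ring of rational functions on the smooth curve $Y:=\Spec B'_k$.
This curve need not be connected, but $\varphi$ permutes its components transitively because $E$ is a field.
Put
\[\cF:=\cE_k\otimes_{B_k}k(F)=\left(V\otimes_{\Fb}k(E)\right)^G.\]
By Galois descent, $\cF\otimes_{k(F)}k(E)=V\otimes_{\Fb}k(E)$.

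\begin{lm}\label{simple}
The set $\tau(\cF)$ spans $\cF$ over $k(F)$.
The only $k(F)$-subspaces of $\cF$ stable under $\tau$ are $0$ and $\cF$.
\end{lm}

\begin{pf}
The $k(E)$-span of $\tau(\cF)$ contains $\tau(V\otimes k(E))$, and so it contains $V$.
This proves the first assertion.

Let $\cF'$ be a stable subspace, of dimension $n$.
The submodule $\cF'\otimes k(E)$ of $V\otimes k(E)$ defines a morphism $g$ from the smooth completion of $Y$ to the Grassmannian of $n$-dimensional subspaces of $V\otimes k$.
Stability under $\tau$ means that $g\circ\varphi=g$.
As $\varphi$ has degree $q>1$, the pull-back by $g$ of an ample line bundle has degree $0$.
So $g$ is constant on each component, and the constants agree since $\varphi$ permutes the components transitively.
Thus $\cF'\otimes k(E)=V'\otimes_kk(E)$ for a subspace $V'$ of $V\otimes k$.
This subspace is stable under $G$, so it is $0$ or $V\otimes k$.
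\end{pf}

\begin{lm}\label{poles}
Let $h$ be an element of $B_k$ which vanishes at no $\Fb$-point of $\Spec B$.
If $e\in\cF$ and $h\tau(e)-e\in\cE_k$, then $e\in\cE_k$.
\end{lm}

\begin{pf}
Let $f\in k(E)$ be a coordinate of $e$ in a basis of $V$.
The function $h\varphi(f)-f$ is regular on $Y$, and we must show that $f$ is regular.
For $x\in Y(k)$ we have $\ord_x\varphi(f)=q\ord_{\varphi(x)}f$.
So if $x$ is a pole of $f$, then $\varphi(x)$ is a pole too.
The map $\varphi$ is injective on $Y(k)$, hence it permutes the finite set of poles of $f$.
In particular each pole is fixed by a power of $\varphi$.
It is therefore an $\Fb$-point, and $h$ does not vanish there.

Suppose that there are poles, and choose a pole $x$ such that $\varphi(x)$ is a pole of the largest order $m$.
At $x$, the function $h\varphi(f)$ has a pole of order $qm$, whereas $f$ has a pole of order at most $m$.
This is a contradiction.
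\end{pf}

The next proposition is the main step.

\begin{pr}\label{key}
Let $h$ be an auxiliary function, and let $k=\Fb(y_1,\dots,y_r)$.
Let $\omega$ be a nonzero element of $\cM_k$, and let $\ell:\cM_k\to k$ be a nonzero $k$-linear form such that $\ell\circ\kappa_h=\ell$.
Then there is $b\in\fa$ such that $\ell(\kappa_b(\omega))\neq0$.
\end{pr}

\begin{pf}
Assume the contrary.
By linearity we may replace $k$ by its algebraic closure.
The value of $h$ at an $\Fb$-point of $\Spec B$ is a polynomial in the $y_i$ with constant term $1$, so Lemma \ref{poles} applies to $h$.

Since $f\kappa(\omega')=\kappa(\varphi(f)\omega')$ for $f\in B_k$ and $\omega'\in\cM_k$, the operators $\kappa$ and $\kappa_h$ send $B_k$-submodules of $\cM_k$ to $B_k$-submodules.
Hence
\[\cN_0:=\kappa(\fa B_k\,\omega)\qquad\text{and}\qquad\cN:=\sum_{j\geq0}\kappa_h^j(\cN_0)\]
are $B_k$-submodules.
The form $\ell$ vanishes on $\cN_0$, and so it vanishes on $\cN$.
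Moreover $\cN_0\neq0$.
Otherwise (\ref{nondeg}) would give $\omega(\tau(e))=0$ for all $e\in\cE_k$, and then $\omega=0$ by Lemma \ref{simple}.

We claim that $\cM_k/\cN$ has finite length.
Let $\cN^\perp$ be the subspace of $\cF$ on which all the elements of $\cN$ vanish.
Let $e\in\cN^\perp\cap\cE_k$ and $\nu\in\cN$.
For all $f\in B_k$ we have $\kappa_h(f\nu)\in\cN$, whence
\[\cC\big(fh\,\nu(\tau(e))\big)=\kappa_h(f\nu)(e)=0.\]
By (\ref{nondeg}) we obtain $\nu(\tau(e))=0$.
So $\cN^\perp$ is stable under $\tau$.
It is a proper subspace because $\cN\neq0$, and Lemma \ref{simple} shows that it is zero.
Thus $\cN$ has the same rank as $\cM_k$, which proves the claim.

For $e\in\cF$ define a linear form on $\cM_k$ by
\[\ell_e(\nu):=\sum_x\Res_x\nu(e),\]
where $x$ runs through the closed points of $\Spec B_k$.
By local duality, $e\mapsto\ell_e$ identifies $\cF/\cE_k$ with the space of linear forms on $\cM_k$ which vanish on some submodule of finite colength.
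So $\ell=\ell_e$ for some $e\in\cF$.
By (\ref{res}) we have
\[\ell_e(\kappa_h(\nu))=\sum_x\Res_x\cC\big(\nu(h\tau(e))\big)=\ell_{h\tau(e)}(\nu).\]
The equality $\ell\circ\kappa_h=\ell$ therefore means that $h\tau(e)-e\in\cE_k$.
Lemma \ref{poles} gives $e\in\cE_k$, and so $\ell=0$, contrary to the hypothesis.
\end{pf}

For an auxiliary function $h$, let $d_V(h)$ be the dimension of the kernel of $1-\kappa_h$ on $\cM_k$, where $k=\Fb(y_1,\dots,y_r)$.

\begin{lm}\label{descent}
Let $y$ be a new variable.
For all $b\in\fa$ we have $d_V(h+by)\leq d_V(h)$.
If $d_V(h)>0$, the inequality is strict for some $b\in\fa$.
\end{lm}

\begin{pf}
Let $A$ be the localization of $k[y]$ at the ideal $(y)$, and let $Z$ be the kernel of $1-\kappa_h-y\kappa_b$ on the free $A$-module $\cM_k\otimes_kA$.
The module $Z$ has finite rank $d_V(h+by)$.
So it lies in a finitely generated direct summand, and it is free.
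As it is saturated, reduction modulo $y$ gives an injection
\begin{equation}\label{spec}
Z/yZ\hookrightarrow\Ker(1-\kappa_h).
\end{equation}
This proves the inequality.

Suppose that $d_V(h)>0$.
The kernel and the cokernel of $1-\kappa_h$ are both nonzero.
So there are $\omega\neq0$ in $\cM_k$ with $\kappa_h(\omega)=\omega$, and a linear form $\ell\neq0$ with $\ell\circ\kappa_h=\ell$.
Choose $b$ as in Proposition \ref{key}.
If (\ref{spec}) were surjective, $Z$ would contain an element congruent to $\omega+y\omega_1$ modulo $y^2$, for some $\omega_1\in\cM_k$.
Taking the coefficient of $y$ in the equation defining $Z$, we would get
\[(1-\kappa_h)(\omega_1)=\kappa_b(\omega).\]
This is impossible, because $\ell$ vanishes on the left-hand side and not on the right-hand side.
\end{pf}

\section{Proof of Theorem \ref{main}.}

Let $h$ be an auxiliary function, and write $\kappa_h^{(i)}$ for the operator attached to the composition factor $V_i$.
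By Lemmas \ref{defect} and \ref{char} and Proposition \ref{euler},
\[\chi_h(\Theta_\rho(u))=\prod_{v\neq\fp}P_v\left(h_vu^{\deg v}\right)^{-1}=\prod_{v\neq\fp}R_v\left(h_vu^{\deg v}\right)\prod_{i=1}^s\det\left(1-u\kappa_h^{(i)}\right).\]
Almost all the $R_v$ are equal to $1$, so this is a polynomial in $u$.
Since $\chi_h$ is continuous, Lemma \ref{conv} allows us to put $u=1$, and we find
\begin{equation}\label{value}
\chi_h(\theta_\rho)=R_\infty(1)\prod_{v\neq\fp,\infty}R_v(h_v)\prod_{i=1}^s\det\left(1-\kappa_h^{(i)}\right).
\end{equation}

If $\delta(\rho)>0$, then $R_\infty(1)=0$ by Lemma \ref{defect}.
So $\chi_h(\theta_\rho)=0$ for all $h$, and $\theta_\rho\in\fm\cO[[\Gamma]]$ by Lemma \ref{faithful}.

Suppose now that $\delta(\rho)=0$, so that $R_\infty(1)\neq0$.
We start from an auxiliary function whose coefficients $b_1,\dots,b_r$ generate $\fa$.
As long as $\sum_id_{V_i}(h)$ is positive, Lemma \ref{descent} provides an extension of $h$ for which this sum is smaller.
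After finitely many steps we reach an auxiliary function $h$ such that $d_{V_i}(h)=0$ for all $i$.
The determinants in (\ref{value}) are then nonzero.
For $v\neq\fp,\infty$ the polynomial $h_v$ is not constant, so it is not a root of the nonzero polynomial $R_v\in\Fb[T]$.
Hence $\chi_h(\theta_\rho)\neq0$, and $\mu(\rho)=0$.
The last assertion of the theorem follows from Lemma \ref{defect}.
\hfill$\square$

\section{Proof of Theorem \ref{class}.}

The assertions on $\delta(K)$ are contained in Lemmas \ref{defect} and \ref{wild}.
Let $S$ be the set of places of $K$ above $\fp$.
We identify $\Gamma_K:=\Gal(K_\infty/K)$ with an open subgroup of $\Gamma$, so that $\Gamma_K\simeq\Z_p^\N$.
For the permutation representation attached to $K$ we have
\[\Theta_\rho(u)=\prod_{w\notin S}\left(1-\gamma_w^{-1}u^{\deg w}\right)^{-1},\]
where $w$ runs through places of $K$ and $\gamma_w\in\Gamma_K$ is the Frobenius element of $w$.
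Hence $\theta_K\in\Z_p[[\Gamma_K]]$.

Let $L$ be a finite extension of $K$ in $K_\infty$, and put $H:=\Gal(L/K)$.
By Lemma \ref{conv}, the image of $\theta_K$ in $\Z_p[H]$ is the Stickelberger element $\theta_{L/K,S}$.
We use the theorem of Deligne and Tate (\cite[Chapitre V]{Ta}, see also \cite{Ha}).
It states that for a finite abelian extension $L/K$ of global function fields, and a finite nonempty set $S$ containing the ramified places, $\theta_{L/K,S}$ multiplied by the number of roots of unity in $L$ lies in $\Z[H]$ and annihilates $\Cl(L)$.
That number is prime to $p$, so $\theta_K$ annihilates the $p$-torsion subgroup $\Cl(L)[p]$.

\begin{lm}\label{socle}
There is an integer $g$, independent of $L$, such that
\[\dim_{\F_p}\Cl(L)[p]\leq g\,\dim_{\F_p}\F_p[H]/(\theta_K).\]
\end{lm}

\begin{pf}
Let $\Sigma(L)$ be the group of classes in $L^\times/L^{\times p}$ whose valuation is divisible by $p$ at every place not above $\fp$.
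This group is finite, and we set $g:=\dim\Sigma(K)$.
Since constants are $p$-th powers, we obtain an $H$-equivariant injection $\Cl(L)[p]\hookrightarrow\Sigma(L)$ by sending the class of a divisor $D$ to a function with divisor $pD$.
The $p$-th power map is injective on $L^\times$, so Hilbert's Theorem 90 gives $(L^\times/L^{\times p})^H=K^\times/K^{\times p}$.
As $L/K$ is unramified outside $S$, it follows that $\Sigma(L)^H=\Sigma(K)$.
Thus $\Cl(L)[p]^H$ has dimension at most $g$.

The group $H$ is a $p$-group, so $\F_p[H]$ is the injective hull of its only simple module.
Therefore $\Cl(L)[p]$ embeds in $\F_p[H]^g$, and its image lies in the kernel of $\theta_K$.
This kernel has the same dimension as the cokernel.
\end{pf}

\begin{lm}\label{line}
If $x\in\F_p[[\Gamma_K]]$ is not zero, there is a continuous surjection $\Gamma_K\to\Z_p$ such that the image of $x$ in $\F_p[[\Z_p]]$ is not zero.
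\end{lm}

\begin{pf}
The image of $x$ in $\F_p[[\Z_p^d]]$ is nonzero for some quotient $\Z_p^d$ of $\Gamma_K$ with $d\geq1$.
If $d\geq2$, then $\Z_p^d$ has infinitely many direct summands of rank one.
If $\gamma$ generates such a summand, then $\gamma-1$ is a prime element of the factorial ring $\F_p[[\Z_p^d]]$, and different summands give different prime ideals.
One of them does not contain the image of $x$.
Dividing by the corresponding summand replaces $d$ by $d-1$, and we conclude by induction.
\end{pf}

Suppose that $\delta(K)=0$.
By Theorem \ref{main}, $p$ does not divide $\theta_K$.
By Lemma \ref{line} there is a $\Z_p$-extension $K'$ of $K$ in $K_\infty$ such that $\F_p[[\Gal(K'/K)]]/(\theta_K)$ has finite dimension $\lambda$.
Put $H':=\Gal(L/L\cap K')$.
The space of $H'$-coinvariants of $\F_p[H]/(\theta_K)$ is $\F_p[H/H']/(\theta_K)$, which has dimension at most $\lambda$.
By Nakayama's lemma, $\F_p[H]/(\theta_K)$ is generated by $\lambda$ elements over $\F_p[H']$.
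Lemma \ref{socle} now gives
\[\dim_{\F_p}\Cl(L)/p\Cl(L)=\dim_{\F_p}\Cl(L)[p]\leq g\lambda\,[L:L\cap K'],\]
which proves (i).

Finally suppose that $\delta(K)>0$, so that $p$ divides $\theta_K$.
Let $K'$ be a $\Z_p$-extension of $K$ in $K_\infty$, with layers $K'_n$.
The inertia groups of the places in $S$ are open in $\Gamma_K$.
So for large $n$, every character $\psi$ of order $p^n$ of $\Gal(K'/K)$ is ramified at all these places, and $\psi(\theta_K)=L(0,\psi^{-1})$.
The places above $\infty$ split completely in $K'/K$, hence $K'_n$ and $K'_{n-1}$ have the same constant field for large $n$.
The class number formula then reads
\[\frac{\#\Cl(K'_n)}{\#\Cl(K'_{n-1})}=\prod_{\psi\text{ of order }p^n}\psi(\theta_K).\]
Each of the $p^n-p^{n-1}$ factors is divisible by $p$.
Therefore $\ord_p\#\Cl(K'_n)\geq p^n-O(1)$, and the $\mu$-invariant of $K'/K$ is positive.
This proves (ii).
\hfill$\square$

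\end{document}
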